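\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\h}{\mathfrak h}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\kk}{\mathsf k}
\newcommand{\triv}{\mathsf{triv}}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\half}{\tfrac12}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A sum formula for dihedral Cherednik algebras]{Standard modules over dihedral rational Cherednik algebras via a sum formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chmutova's description of the standard modules over the rational Cherednik algebras of dihedral groups, for all values of the parameters. One Gram determinant on the Koszul complex yields a Jantzen sum formula, from which we read off the composition series and the irreducible characters. Neither the Knizhnik--Zamolodchikov functor nor any knowledge of singular polynomials is needed.
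\end{abstract}

\maketitle

\section{Introduction}

The rational Cherednik algebra $H_\kk(W)$ of a reflection group $W$ \cite{EG} has one standard module for each irreducible representation of $W$ (\cite{DO}, \cite{GGOR}). For the dihedral group $W=I_2(d)$, Chmutova \cite{Ch} determined the composition series of all of them. Their length is at most $2$ when $d$ is odd. When $d$ is even there are two parameters, and the length can be $3$ or $4$ where exceptional lines cross.

The proof in \cite{Ch} rests on several substantial results: the list of dihedral singular polynomials \cite{DJO}, the Knizhnik--Zamolodchikov functor \cite{GGOR}, Dunkl's computation of the dihedral monodromy, and an irreducibility theorem from \cite{CE}. Later general methods reach parts of the answer. Rouquier's theorem on blocks of defect one \cite[Theorem 5.15]{R} also uses the Knizhnik--Zamolodchikov functor, and does not cover lengths $3$ and $4$. Griffeth \cite{Gr} describes submodule lattices when his generalized Jack polynomials are all well defined. We know of no other proof for all parameters.

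The purpose of this paper is to prove the whole classification from the basic formalism of standard modules. The Koszul complex of the plane has three terms, and comparing their Gram determinants gives a sum formula for the Jantzen filtration (Proposition \ref{sum}). For a dihedral group the sum has at most three terms. It detects every composition factor, including those which do not come from singular vectors, so no singular vector has to be computed. A rank count and an $\mathfrak{sl}_2$ argument then fix the multiplicities. Both parities of $d$ are treated together. The results are Theorems \ref{odd}, \ref{even1} and \ref{even2}; they are Chmutova's, with the small corrections listed in Remark \ref{corr}.

The filtration and the way it is used are due to Jantzen \cite{J}. For Cherednik algebras it appears in \cite{ES}, \cite{GN} and \cite{Sh}, and \cite{ES} computes the dihedral contravariant form in low degrees. That the Koszul complex has a scalar Laplacian on each isotypic component is taken from Dunkl and Opdam \cite{DO}, who follow \cite{DJO}. They deduce that the Gram determinants of the polynomial representation are products of linear factors. What we add is the exponents of these factors, for every standard module. We obtain them by the classical device of computing the torsion of an acyclic complex from its Laplacian (see \cite{RS}). We are not aware of a reference for the resulting sum formula.

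\section{Preliminaries}

\subsection{}
Let $d\geqslant2$ and $\omega=e^{2\pi i/d}$. The group $W=I_2(d)$ is generated by the set $S$ of reflections $s_j:z\mapsto\omega^j\bar z$ of the Euclidean plane. Let $\h$ be the complexified plane, $x_1,x_2\in\h^*$ orthonormal coordinates, and $y_1,y_2\in\h$ the dual basis. We write a representation of $W$ and its character with the same symbol, and $[A:U]$ denotes a multiplicity. All representations of $W$ are real.

For $n\in\ZZ$ let $\rho_n$ be the two-dimensional representation with trace $\omega^{jn}+\omega^{-jn}$ on the rotation $z\mapsto\omega^jz$ and trace $0$ on reflections. It depends only on $\pm n$ modulo $d$. The irreducible representations are $\tau_l=\rho_l$ for $1\leqslant l<d/2$, the characters $\triv$ and $\sgn$, and, if $d=2m$, the characters $\eps_1(s_j)=(-1)^{j+1}$ and $\eps_2(s_j)=(-1)^j$. We have
$$
\rho_0=\triv+\sgn,\qquad \rho_n\ot\rho_l=\rho_{n+l}+\rho_{n-l},\qquad \sgn\ot\rho_n=\rho_n .
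$$
If $d=2m$, then also $\rho_m=\eps_1+\eps_2$ and $\eps_i\ot\tau_l=\tau_{m-l}$.

Let $\Sym^n$ be the space of homogeneous polynomials of degree $n$ on $\h$ (zero for $n<0$). Separating $z^n$ and $\bar z^n$ from the multiples of $z\bar z$ gives
\begin{equation}\label{sym}
\Sym^n=\rho_n+\Sym^{n-2}\qquad(n\geqslant1).
\end{equation}

\subsection{}
Let $\kk:S\to\CC$ be constant on conjugacy classes. The algebra $H_\kk(W)$ is the quotient of $\CC W\ltimes T(\h\oplus\h^*)$ by the relations
$$
[x,x']=[y,y']=0,\qquad [y,x]=(y,x)-\sum_{s\in S}\kk(s)(y,\alpha_s)(\alpha_s^\vee,x)s .
$$
Here $x,x'\in\h^*$, $y,y'\in\h$, and $\alpha_s,\alpha_s^\vee$ are the root and coroot of $s$. The rest of this section recalls the general facts that we use; see \cite{DO}, \cite{De} or \cite[Chapter 3]{EM}.

For an irreducible representation $V$ of $W$, the \emph{standard module} $M(V)=M_\kk(V)$ is induced from $V$, with $\h$ acting on $V$ by zero. As a graded $\CC W\ltimes\CC[\h]$-module it is $\CC[\h]\ot V$, and the action of $\h$ depends polynomially on $\kk$. It has a unique maximal submodule $R(V)$, with quotient $L(V)$. It has finite length, and its composition factors (briefly, \emph{factors}) are of the form $L(U)$.

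A nondegenerate invariant symmetric form on $V$ extends uniquely to a \emph{contravariant} form on $M(V)$. This means a $W$-invariant symmetric bilinear form for which $x_i$ is adjoint to $y_i$. The form depends polynomially on $\kk$, different degrees are orthogonal, and its kernel is $R(V)$. For $\kk=0$ the $y_i$ are partial derivatives and the form is nondegenerate.

The \emph{rank} of a module is its rank over $\CC[\h]$. It is additive in exact sequences.

\subsection{}
The elements
$$
\mathbf h=\half\sum_i(x_iy_i+y_ix_i),\qquad \mathbf e=\half\sum_ix_i^2,\qquad \mathbf f=-\half\sum_iy_i^2
$$
commute with $W$ and form an $\mathfrak{sl}_2$-triple. Put $Z=-\sum_{s\in S}\kk(s)s$, and let $\la(U)$ be the scalar by which $Z$ acts on an irreducible $U$. Note that $\la(\sgn\ot U)=-\la(U)$, so $\la(\tau_l)=0$. The defining relations give $\sum_i[y_i,x_i]=2+2Z$, that is,
\begin{equation}\label{euler}
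\sum_ix_iy_i=\mathbf h-1-Z,\qquad \sum_iy_ix_i=\mathbf h+1+Z .
\end{equation}
On the degree $n$ part of $M(V)$ the element $\mathbf h$ acts by $1+\la(V)+n$.

The \emph{character} of a subquotient $N$ of a standard module is $\ch N=\mathrm{Tr}_N(g\,t^{\mathbf h})$, where $g\in W$. Thus
\begin{equation}\label{char}
\ch M(V)=\frac{t^{1+\la(V)}\,V}{D},\qquad D=\det\nolimits_\h(1-gt)=1-t\,\h^*+t^2\sgn .
\end{equation}
The characters of the $L(U)$ have lowest terms $t^{1+\la(U)}U$, so they are linearly independent. Hence $\ch N$ determines the class $[N]$ in the Grothendieck group.

\begin{remark}\label{twist}
Let $\chi$ be a one-dimensional character of $W$. Sending $w$ to $\chi(w)w$ and fixing $\h\oplus\h^*$ identifies $H_\kk(W)$ with $H_{\chi\kk}(W)$, and $M_\kk(\chi\ot V)$ with $M_{\chi\kk}(V)$. We call this \emph{twisting}. It reduces the study of $M(\chi)$ to that of $M(\triv)$.
\end{remark}

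\section{Results}

Put $r=\sum_{s\in S}\kk(s)$, so that $\la(\triv)=-r$ and $\la(\sgn)=r$. We will refer to the condition
\begin{itemize}
\item[(E)] $r$ is a positive integer and $d\nmid 2r$.
\end{itemize}
Equivalently, $0<r\equiv\pm l\pmod d$ for a unique $l$ with $1\leqslant l<d/2$. In statements about $M(\triv)$ the letter $l$ has this meaning, and
$$
q_0=\det\nolimits_{\tau_l}(1-gt^r)=1-t^r\tau_l+t^{2r}\sgn .
$$
We record irreducible characters by their numerators $p_V$, defined by
$$
\ch L(V)=t^{1+\la(V)}\,p_V/D .
$$
In particular $p_V=V$ when $M(V)$ is irreducible.

\subsection{The case $d=2m+1$.}
Here $\kk$ is a constant $c$, and $r=dc$.

\begin{theorem}\label{odd}
The modules $M(\triv)$ and $M(\tau_l)$ are irreducible except in the following cases, in each of which $R(V)$ is irreducible.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
$V$ & \textup{Values of $c$} & $R(V)$ & $p_V$ & $\dim L(V)$\\
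\hline
$\triv$ & $0<r\equiv\pm l\pmod d$ & $L(\tau_l)$ & $q_0$ & $r^2$\\
$\triv$ & $c\in\half+\ZZ_{\geqslant0}$ & $M(\sgn)$ & $1-t^{2r}\sgn$ & $\infty$\\
\hline
$\tau_l$ & $0<r\equiv\pm l\pmod d$ & $M(\sgn)$ & $\tau_l-t^r\sgn$ & $\infty$\\
$\tau_l$ & $0>r\equiv\pm l\pmod d$ & $M(\triv)$ & $\tau_l-t^{-r}$ & $\infty$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\subsection{The case $d=2m$.}
Put $k_1=\kk(s_1)$, $k_2=\kk(s_2)$ and $r'=m(k_1-k_2)$. Then $r=m(k_1+k_2)$, $\la(\eps_1)=-r'$ and $\la(\eps_2)=r'$. Consider the conditions
$$
\text{(L1)}\quad k_1\in\half+\ZZ_{\geqslant0},\qquad\qquad \text{(L2)}\quad k_2\in\half+\ZZ_{\geqslant0}.
$$
Together they force $m\mid r$, so at most two of (E), (L1), (L2) hold. Put
$$
q_1=1-t^{2mk_1}\eps_2,\qquad q_2=1-t^{2mk_2}\eps_1 .
$$

\begin{theorem}\label{even1}
Let $R=R(\triv)$ and $p=p_\triv$.
\begin{enumerate}
\item[(i)] If only \textup{(E)} holds, then $R\simeq L(\tau_l)$ and $p=q_0$.
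\item[(ii)] If only \textup{(L1)} holds, then $R\simeq M(\eps_2)=L(\eps_2)$ and $p=q_1$.
\item[(iii)] If only \textup{(L2)} holds, then $R\simeq M(\eps_1)=L(\eps_1)$ and $p=q_2$.
\item[(iv)] If \textup{(E)} and \textup{(L1)} hold and $k_1<k_2$, then $R$ has socle $L(\tau_l)$, with quotient $L(\eps_1)\oplus L(\eps_2)$. The preimage of $L(\eps_2)$ in $R$ is isomorphic to $M(\eps_2)$, and $p=q_1q_2$.
\item[(v)] If \textup{(E)} and \textup{(L1)} hold and $k_1>k_2$, then $R$ has socle $M(\eps_2)=L(\eps_2)$, with quotient $L(\tau_l)$, and $p=q_0$.
\item[(vi)] If \textup{(L1)} and \textup{(L2)} hold, then $R$ has socle $M(\sgn)=L(\sgn)$, with quotient $L(\eps_1)\oplus L(\eps_2)$, and $p=q_1q_2$.
\item[(vii)] If none of the three conditions holds, then $M(\triv)$ is irreducible.
\end{enumerate}
Parts \textup{(iv)} and \textup{(v)} also hold with the indices $1$ and $2$ interchanged. The dimension of $L(\triv)$ is $r^2$ in \textup{(i)} and \textup{(v)}, is $4m^2k_1k_2$ in \textup{(iv)} and \textup{(vi)}, and is infinite otherwise.
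\end{theorem}

For $1\leqslant l<d/2$ let $X_l$ be the set consisting of
$$
\begin{array}{llll}
\sgn & \text{if } 0<r\equiv\pm l, \qquad\qquad & \eps_2 & \text{if } 0<r'\equiv m\pm l,\\[2pt]
\triv & \text{if } 0>r\equiv\pm l, & \eps_1 & \text{if } 0>r'\equiv m\pm l,
\end{array}
$$
where the congruences are between integers, modulo $d$. It has at most one element from each column. For odd $d$ we define $X_l$ by the left column alone.

\begin{theorem}\label{even2}
Let $R=R(\tau_l)$ and $p=p_{\tau_l}$.
\begin{enumerate}
\item[(a)] If $X_l$ is empty, then $M(\tau_l)$ is irreducible.
\item[(b)] If $X_l=\{\chi\}$, then $R\simeq M(\chi)=L(\chi)$ and $p=\tau_l-t^{\la(\chi)}\chi$.
\item[(c)] If $X_l=\{\chi,\psi\}$ and $\min(|k_1|,|k_2|)\notin\half+\ZZ$, then $R\simeq M(\chi)\oplus M(\psi)$, both summands are irreducible, and $p=\tau_l-t^{\la(\chi)}\chi-t^{\la(\psi)}\psi$.
\item[(d)] If $X_l=\{\chi,\psi\}$ with $\la(\chi)\leqslant\la(\psi)$, and $\min(|k_1|,|k_2|)\in\half+\ZZ$, then $R\simeq M(\chi)$, $R(\chi)\simeq M(\psi)=L(\psi)$, and $p=\tau_l-t^{\la(\chi)}\chi$.
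\end{enumerate}
For each $\chi\in X_l$ the submodule $M(\chi)$ is generated in degree $\la(\chi)$, which is $|r|$ or $|r'|$. The module $L(\tau_l)$ is always infinite dimensional.
\end{theorem}

By twisting, these theorems describe all standard modules and list all finite dimensional irreducible modules.

\begin{remark}\label{corr}
The statements above are Theorems 3.1.1, 3.1.2, 3.2.2 and 3.2.3 of the arXiv version of \cite{Ch}, with three corrections. In 3.2.2 the lines $k_j=i+\half$ must include $i=0$. In the character of 3.2.3(ii), the factor $\eps_2(g)$ should multiply only $t^{r'}$. The first character in 3.2.3(iii) is right for $k_2<0$; for $k_2>0$ its numerator should be $\tau_l-t^{r'}\eps_2$.
\end{remark}

\section{Examples}

Let $d=8$ and $(k_1,k_2)=(\frac12,\frac34)$, so that $r=5$, $r'=-1$ and $l=3$. Then $M(\tau_3)\supset M(\eps_1)\supset M(\sgn)$, with generators in degrees $0$, $1$ and $5$. The module $M(\triv)$ has length $4$. Its factors $L(\triv)$ and $L(\eps_2)$ have dimensions $24$ and $1$, and it has an indecomposable quotient of dimension $25$ made of these two. So finite dimensional modules need not be semisimple.

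Now let $d=8$ and $(k_1,k_2)=(\frac12,-\frac14)$, so that $r=1$, $r'=3$ and $l=1$. Then $R(\tau_1)\simeq M(\sgn)\oplus M(\eps_2)$. The module $M(\triv)$ is uniserial, with factors $L(\triv)=\CC$, $L(\tau_1)$, $M(\eps_2)$ from top to bottom.

\section{Preparations for the proofs}

\subsection{The Jantzen filtration.}
We use the following fact of linear algebra \cite[5.1]{J}. Let $N$ be a finite dimensional complex vector space, and $B$ a symmetric $\CC[[u]]$-valued bilinear form on $N$ with $\det B\ne0$. Put
$$
N^i=\{v(0):\ v\in N[[u]],\ B(v,N)\subset u^i\CC[[u]]\}.
$$
Then $u^{-i}B$ induces a nondegenerate form on $N^i/N^{i+1}$, and
\begin{equation}\label{jantzen}
\ord\det B=\sum_{i>0}\dim N^i ,
\end{equation}
where $\ord$ is the order of vanishing at $u=0$. Both assertions are evident in an orthogonal basis of $N[[u]]$. The filtration is compatible with orthogonal direct sums.

Apply this in each degree of $M=M(V)$, taking for $B$ the contravariant form with parameter $(1+u)\kk$. The determinants are nonzero polynomials in $u$, since they do not vanish at $u=-1$. We obtain a finite filtration
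$$
M=M^0\supset M^1=R(V)\supset M^2\supset\cdots .
$$
By contravariance the $M^i$ are submodules, and the nondegenerate forms on the layers $M^i/M^{i+1}$ are contravariant. Put
$$
J(V)=\sum_{i>0}[M^i]=\sum_{i>0}i\,[M^i/M^{i+1}].
$$
The irreducible modules occurring in $J(V)$ are exactly the factors of $R(V)$.

\subsection{The sum formula.}
Define virtual representations of $W$ by
$$
P_n=\Sym^n-\sgn\ot\Sym^{n-2}\quad\text{for }n\in\ZZ_{>0},\qquad P_n=0\quad\text{for all other }n\in\CC .
$$

\begin{proposition}\label{sum}
We have
$$
J(V)=\sum_U\,[P_{\la(U)-\la(V)}\ot V:U]\ [M(U)],
$$
where $U$ runs over the irreducible representations of $W$.
\end{proposition}

\begin{proof}
Fix $U$ and an integer $n>0$, and write $M_n=\Sym^n\ot V$. The Koszul complex
$$
0\to M_{n-2}\ot\sgn\xrightarrow{\ \p_2\ }M_{n-1}\ot\h^*\xrightarrow{\ \p_1\ }M_n\to0
$$
is exact, $W$-equivariant and independent of $u$. Writing $(v_1,v_2)$ for $v_1\ot x_1+v_2\ot x_2$, we have
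$$
\p_2v=(-x_2v,\,x_1v),\qquad \p_1(v_1,v_2)=x_1v_1+x_2v_2 .
$$
Give the outer terms the form $B$ and the middle term the form $B\oplus B$. The adjoint maps are
$$
\p_2^*(v_1,v_2)=y_1v_2-y_2v_1,\qquad \p_1^*v=(y_1v,\,y_2v),
$$
where the $y_i$ act with parameter $(1+u)\kk$. Hence $\p_1\p_1^*=\sum x_iy_i$ and $\p_2^*\p_2=\sum y_ix_i$.

Let $0\to K_2\to K_1\to K_0\to0$ be the $U$-isotypic part of the complex. It is an orthogonal direct summand, and $K_2$ is the $(\sgn\ot U)$-isotypic part of $M_{n-2}$. By \eqref{euler}, the operator $\p_1\p_1^*$ on $K_0$ and the operator $\p_2^*\p_2$ on $K_2$ are the same scalar
$$
a=n+(1+u)\bigl(\la(V)-\la(U)\bigr).
$$
If $n=\la(U)-\la(V)$, then $a=-nu$ and $\ord a=1$. Otherwise $\ord a=0$.

Choose complex bases $(e_i)$ of $K_2$ and $(f_j)$ of $K_0$, and lifts $\tilde f_j\in K_1$ of the $f_j$. The vectors $\p_2e_i$, $\tilde f_j$ form a basis of $K_1$. Over $\CC(u)$ the vector $a^{-1}\p_1^*f_j$ is another lift of $f_j$. So passing to the basis $\p_2e_i$, $a^{-1}\p_1^*f_j$ is a unitriangular change, and it preserves the Gram determinant. In the new basis the two groups of vectors are orthogonal, because $\p_1\p_2=0$. Their Gram matrices are $aB(e_i,e_{i'})$ and $a^{-1}B(f_j,f_{j'})$. Therefore, if $\nu_j$ is the order of the Gram determinant of $K_j$,
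\begin{equation}\label{torsion}
\nu_0-\nu_1+\nu_2=(\dim K_0-\dim K_2)\ord a .
\end{equation}

Put $J_n=\sum_{i>0}M^i_n$. The coefficient of $t^{1+\la(V)+n}$ in $D\cdot\ch J(V)$ is
$$
J_n-J_{n-1}\ot\h^*+J_{n-2}\ot\sgn .
$$
By \eqref{jantzen}, its $U$-isotypic part has virtual dimension $\nu_0-\nu_1+\nu_2$. By \eqref{torsion}, the multiplicity of $U$ in it is $[P_n\ot V:U]$ if $n=\la(U)-\la(V)$, and zero otherwise. The coefficient for $n=0$ vanishes, since $M^1_0=0$. Hence
$$
D\cdot\ch J(V)=\sum_U\,[P_{\la(U)-\la(V)}\ot V:U]\ t^{1+\la(U)}\,U ,
$$
and the proposition follows from \eqref{char}.
\end{proof}

\subsection{From the sum to the submodules.}

\begin{lemma}\label{read}
\begin{enumerate}
\item[(a)] If $J(V)$ is multiplicity free, then $R(V)$ is semisimple and $[R(V)]=J(V)$.
\item[(b)] Let $\dim V=1$ and $J(V)=[N]+2[L]$, where $L$ is irreducible of rank one and $N\oplus L$ is semisimple and multiplicity free. Then $R(V)$ has socle $L$, with quotient $N$.
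\item[(c)] Let $\dim\chi=1$. If $L(\chi)$ is a factor of $R(V)$, and $\la(U)-\la(\chi)\geqslant0$ for all factors $L(U)$ of $R(V)$, then $R(V)$ contains a copy of $M(\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, a multiplicity free layer $Q$ is semisimple. Indeed, let $T\subset Q$ be an irreducible submodule. The form pairs $Q/T^\perp$ perfectly with $T$, so these modules have the same character. Then $T$ is not a factor of $T^\perp$, so $Q=T\oplus T^\perp$, and we repeat the argument in $T^\perp$.

In (a) we must have $M^2=0$, so $R(V)$ is a single multiplicity free layer.

In (b), $L$ occurs only once in $M$, because $M$ has rank one. Hence $M^2\simeq L$ and $M^1/M^2\simeq N$. Any two nonzero ideals of $\CC[\h]$ meet, so $M^2$ is the socle.

In (c), the lowest $\mathbf h$-eigenspace of $R(V)$ contains $\chi$ and is killed by $\h$. This gives a nonzero map $M(\chi)\to R(V)$. It is injective, since over $\CC[\h]$ the source is free of rank one and the target is torsion free.
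\end{proof}

\begin{lemma}\label{bound}
If $L(U)$ is a factor of $R(\tau_l)$, then $n=\la(U)$ is a positive integer, and the multiplicity of $L(U)$ is at most $[\rho_n\ot\tau_l:U]$.
\end{lemma}

\begin{proof}
The factor begins in degree $n$, which gives the first assertion. On any factor $L$ of $M(\tau_l)$ the eigenvalues of $\mathbf h$ are positive and $\mathbf f$ is locally nilpotent. A nonzero weight vector killed by $\mathbf e$ would generate a finite dimensional $\mathfrak{sl}_2$-module with only positive weights, which is impossible. So $(1-t^2)\ch L$ is the character of $L/\mathbf eL$. It has nonnegative multiplicities, and for $L=L(U)$ it contains $t^{1+n}U$. Sum over the factors of $M(\tau_l)$. By \eqref{sym}, the coefficient of $t^{1+n}$ in $(1-t^2)\ch M(\tau_l)$ is $\rho_n\ot\tau_l$, and the bound follows.
\end{proof}

\section{Proofs}

\subsection{Evaluation of the sums.}
Call a conjugacy class $C\subset S$ \emph{critical} if $\kk(C)\in\half+\ZZ_{\geqslant0}$. Let $\chi_C$ be the character which is $-1$ on $C$ and $1$ on the other reflections. For odd $d$ it is $\sgn$. For even $d$ it is $\eps_2$ for the class of $s_1$, and $\eps_1$ for the class of $s_2$.

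\begin{proposition}
Let $\delta=1$ if \textup{(E)} holds, and $\delta=0$ otherwise. Then
\begin{align}
J(\tau_l)&=\sum_{\chi\in X_l}[M(\chi)],\label{Jtau}\\
J(\triv)&=\delta\bigl([M(\tau_l)]-[M(\sgn)]\bigr)+\sum_{C\ \mathrm{critical}}[M(\chi_C)].\label{Jtriv}
\end{align}
\end{proposition}

\begin{proof}
Let $n>0$. By \eqref{sym}, $\Sym^{n-2}$ is a sum of representations $\rho_j$ and, for even $n$, one copy of $\triv$. Hence
$$
P_n=\rho_n\quad(n\text{ odd}),\qquad P_n=\rho_n+\triv-\sgn\quad(n\text{ even}).
$$
We substitute this in Proposition \ref{sum}, with $n=\la(U)-\la(V)$.

Let $V=\tau_l$. Only one-dimensional $U$ can have $n\ne0$, and
$$
P_n\ot\tau_l=\rho_n\ot\tau_l=\rho_{n+l}+\rho_{n-l}.
$$
This contains $U$ exactly when $U\in X_l$, and then only once, since $d\nmid 2l$.

Let $V=\triv$. For $U=\tau_l$ we have $n=r$, and the coefficient is $1$ if $0<r\equiv\pm l\pmod d$. For $U=\eps_2$ we have $n=2mk_1$, and the coefficient is $1$ if $n$ is a positive odd multiple of $m$, which is (L1). Likewise $U=\eps_1$ gives (L2). For $U=\sgn$ we have $n=2r$. The coefficient is $-1$ if $n$ is positive, even and not divisible by $d$, which is (E). It is $1$ if $n$ is positive, odd and divisible by $d$, which means that $d$ is odd and $S$ is critical. All other coefficients vanish.
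\end{proof}

We now prove the three theorems in three steps. Each step expresses $[R(V)]$ through standard modules, which gives $p_V$ by \eqref{char}. The dimensions follow by setting $g=1$. In the finite dimensional cases $p_V$ becomes $(1-t^a)(1-t^b)$, and $\dim L(V)=ab$. In the other cases $p_V/(1-t)^2$ has a pole at $t=1$.

\subsection{The module $M(\triv)$ when (E) fails.}\label{stepA}
If no class is critical, then $J(\triv)=0$ and $M(\triv)$ is irreducible.

Let $C$ be critical. The parameter $\chi_C\kk$ has one critical class fewer than $\kk$, and (E) fails for it too. Indeed, twisting by $\chi_C$ lowers $r$ by $2|C|\kk(C)$, which is a positive integer whose double is divisible by $d$.

If $C$ is the only critical class, it follows that $M(\chi_C)$ is irreducible. By \eqref{Jtriv} and Lemma \ref{read}(a), $R(\triv)\simeq M(\chi_C)$.

If two classes are critical, twisting the case just treated shows that $R(\eps_1)$ and $R(\eps_2)$ are isomorphic to $M(\sgn)$, which is irreducible. So
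$$
J(\triv)=[L(\eps_1)]+[L(\eps_2)]+2[M(\sgn)].
$$
Lemma \ref{read}(b) applies, and $[R(\triv)]=[M(\eps_1)]+[M(\eps_2)]-[M(\sgn)]$.

This proves parts (ii), (iii), (vi), (vii) of Theorem \ref{even1}, and Theorem \ref{odd} for $M(\triv)$ when (E) fails.

\subsection{The modules $M(\tau_l)$.}\label{stepB}
By Lemma \ref{bound}, $R(\tau_l)$ is multiplicity free and its factors are among the $L(\chi)$ with $\chi\in X_l$. By \eqref{Jtau}, its factors are all the factors of the $M(\chi)$ with $\chi\in X_l$. In particular it has length $|X_l|$.

Let $\chi\in X_l$. For the parameter $\chi\kk$ the number $r$ becomes $-\la(\chi)<0$. So (E) fails for $\chi\kk$, and at most one class is critical for it. By Section \ref{stepA}, $M(\chi)$ is reducible exactly when $\chi(C)\kk(C)\in\half+\ZZ_{\geqslant0}$ for some class $C$. In that case $R(\chi)\simeq M(\chi\chi_C)$ is irreducible, and $\chi\chi_C\in X_l$ by the previous paragraph.

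Hence all $M(\chi)$ with $\chi\in X_l$ are irreducible if $|X_l|\leqslant1$. Suppose $X_l=\{\chi,\psi\}$. Then $d=2m$, and $\chi,\psi$ differ on one class $C$ and agree on the other class $C'$. So one of $M(\chi)$, $M(\psi)$ is reducible exactly when $\kk(C)\in\half+\ZZ$. Moreover $\la(\chi)$ and $\la(\psi)$ are the two numbers $-m\chi(C')\kk(C')\pm m\kk(C)$. Both are positive, so $\kk$ is real and $|\kk(C)|=\min(|k_1|,|k_2|)$.

In cases (a), (b), (c) of Theorem \ref{even2}, and for odd $d$, the sum \eqref{Jtau} is therefore multiplicity free. Lemma \ref{read}(a) gives $R(\tau_l)\simeq\bigoplus_{\chi\in X_l}M(\chi)$.

In case (d) the reducible module is the one with smaller $\la$, so $R(\chi)\simeq M(\psi)$. By Lemma \ref{read}(c), $R(\tau_l)$ contains $M(\chi)$. Both have length two, so they coincide.

This proves Theorem \ref{even2}, and Theorem \ref{odd} for $M(\tau_l)$.

\subsection{The module $M(\triv)$ when (E) holds.}
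Now $\sgn\in X_l$. If $d$ is odd, then $X_l=\{\sgn\}$, and $S$ is not critical because $dc$ is an integer. If $d=2m$, then
$$
r'=2mk_1-r=r-2mk_2,\qquad r\equiv\pm l\pmod{2m}.
$$
So $X_l$ has a second element exactly when $k_1$ or $k_2$ lies in $\half+\ZZ$. They cannot both do so, since $m\nmid r$.

\medskip
\emph{Case 1: no class is critical.} If $X_l$ has a second element, then some $k_j$ is a negative half-integer. Since $r>0$, this $k_j$ has the smaller absolute value, and $r<|r'|$. Thus, whether or not $X_l$ has a second element, Section \ref{stepB} gives $R(\tau_l)\simeq M(\sgn)$. By \eqref{Jtriv},
$$
J(\triv)=[M(\tau_l)]-[M(\sgn)]=[L(\tau_l)],
$$
so $R(\triv)\simeq L(\tau_l)$. This proves Theorem \ref{even1}(i) and completes Theorem \ref{odd}.

\medskip
In the remaining cases $d=2m$. Conjugation by the rotation through $\pi/d$ exchanges the two classes, so we may assume (L1). Then $k_2\notin\half+\ZZ$, and
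\begin{equation}\label{three}
J(\triv)=[M(\tau_l)]-[M(\sgn)]+[M(\eps_2)].
\end{equation}

\emph{Case 2: $k_1>k_2$.} Here $X_l=\{\sgn,\eps_2\}$ and $|k_2|<k_1$. By Theorem \ref{even2}(c), $M(\eps_2)$ is irreducible and $[M(\tau_l)]-[M(\sgn)]=[L(\tau_l)]+[M(\eps_2)]$. So \eqref{three} becomes
$$
J(\triv)=[L(\tau_l)]+2[M(\eps_2)].
$$
Lemma \ref{read}(b) gives part (v), with $[R(\triv)]=[M(\tau_l)]-[M(\sgn)]$.

\medskip
\emph{Case 3: $k_1<k_2$.} Here $X_l=\{\sgn,\eps_1\}$ and $\la(\eps_1)<\la(\sgn)$. By Theorem \ref{even2}(d), $L(\tau_l)=M(\tau_l)/M(\eps_1)$ has rank one, $L(\eps_1)=M(\eps_1)/M(\sgn)$, and
$$
[M(\tau_l)]-[M(\sgn)]=[L(\tau_l)]+[L(\eps_1)].
$$
For the parameter $\eps_2\kk=(-k_1,k_2)$ no class is critical, and $r$ becomes $-r'$, which is positive and congruent to $\pm(m-l)$ modulo $2m$. Twisting Case 1 gives $R(\eps_2)\simeq L(\eps_2\ot\tau_{m-l})=L(\tau_l)$. So \eqref{three} becomes
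$$
J(\triv)=[L(\eps_1)]+[L(\eps_2)]+2[L(\tau_l)].
$$
Lemma \ref{read}(b) gives the socle and the quotient stated in part (iv), and $[R(\triv)]=[M(\eps_1)]+[M(\eps_2)]-[M(\sgn)]$. Finally $\la(\eps_2)<\la(\tau_l)<\la(\eps_1)$, so $R(\triv)$ contains $M(\eps_2)$ by Lemma \ref{read}(c). This submodule has factors $L(\tau_l)$ and $L(\eps_2)$, so it is the preimage of $L(\eps_2)$. This completes the proof of Theorem \ref{even1}. \qed

\begin{thebibliography}{GGOR}

\bibitem[Ch]{Ch} T. Chmutova, \emph{Representations of the rational Cherednik algebras of dihedral type}, J. Algebra 297 (2006), 542--565; arXiv:math/0405383.

\bibitem[CE]{CE} T. Chmutova, P. Etingof, \emph{On some representations of the rational Cherednik algebra}, Represent. Theory 7 (2003), 641--650.

\bibitem[De]{De} C. Dez\'el\'ee, \emph{Repr\'esentations de dimension finie de l'alg\`ebre de Cherednik rationnelle}, Bull. Soc. Math. France 131 (2003), 465--482; arXiv:math/0111210.

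\bibitem[DJO]{DJO} C. Dunkl, M. de Jeu, E. Opdam, \emph{Singular polynomials for finite reflection groups}, Trans. Amer. Math. Soc. 346 (1994), 237--256.

\bibitem[DO]{DO} C. Dunkl, E. Opdam, \emph{Dunkl operators for complex reflection groups}, Proc. London Math. Soc. 86 (2003), 70--108; arXiv:math/0108185.

\bibitem[EG]{EG} P. Etingof, V. Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002), 243--348.

\bibitem[EM]{EM} P. Etingof, X. Ma, \emph{Lecture notes on Cherednik algebras}, arXiv:1001.0432.

\bibitem[ES]{ES} P. Etingof, E. Stoica, with an appendix by S. Griffeth, \emph{Unitary representations of rational Cherednik algebras}, Represent. Theory 13 (2009), 349--370; arXiv:0901.4595.

\bibitem[GGOR]{GGOR} V. Ginzburg, N. Guay, E. Opdam, R. Rouquier, \emph{On the category $\mathcal O$ for rational Cherednik algebras}, Invent. Math. 154 (2003), 617--651.

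\bibitem[Gr]{Gr} S. Griffeth, \emph{Orthogonal functions generalizing Jack polynomials}, Trans. Amer. Math. Soc. 362 (2010), 6131--6157; arXiv:0707.0251.

\bibitem[GN]{GN} S. Griffeth, E. Norton, \emph{Character formulas and Bernstein--Gelfand--Gelfand resolutions for Cherednik algebra modules}, Proc. London Math. Soc. 113 (2016), 868--906; arXiv:1511.00748.

\bibitem[J]{J} J. C. Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Math. 750, Springer, 1979.

\bibitem[RS]{RS} D. B. Ray, I. M. Singer, \emph{R-torsion and the Laplacian on Riemannian manifolds}, Adv. Math. 7 (1971), 145--210.

\bibitem[R]{R} R. Rouquier, \emph{$q$-Schur algebras and complex reflection groups}, Mosc. Math. J. 8 (2008), 119--158; arXiv:math/0509252.

\bibitem[Sh]{Sh} S. Shelley-Abrahamson, \emph{The Dunkl weight function for rational Cherednik algebras}, Selecta Math. 26 (2020), article 8; arXiv:1803.00440.

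\end{thebibliography}

\end{document}
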